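\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\RQ}{\mathcal R}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}

\title{Optimal Improved Cheeger's Inequalities for All Eigenvalues\\ using $k$-way Expansion and Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kwok, Lau and Lee proved that $\lambda_2=\Omega(\phi_2\phi_l/l)$, where $\phi_l$ is the $l$-way expansion of a graph. We determine the optimal form of this inequality for every eigenvalue. For all $2\le k\le l$,
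\[
\lambda_k=\Omega\Big(\frac{\phi_k\cdot\phi_l}{l-k+\log k}\Big)
\qquad\text{and}\qquad
\phi_k=O\big(l-k+\sqrt{\log k}\big)\frac{\lambda_k}{\sqrt{\lambda_l}}.
\]
Both bounds are tight up to a constant factor for every $k$ and $l$, and we obtain equally tight bounds when fewer than $k$ sets are requested. The case $l=k$ is the sharp higher-order Cheeger inequality of Li. In the second bound, the factor obtained by Kwok, Lau, Lee, Oveis Gharan and Trevisan was $lk^6$.

The logarithms disappear when the spectrum has a gap of constant ratio. In particular, if $\lambda_{k+1}\ge C_0\lambda_k$ for an absolute constant $C_0$, then $\phi_k=O(\lambda_k/\sqrt{\lambda_{k+1}})$, with no dependence on $k$. We also extend the robust vertex expansion bound of Kwok, Lau and Lee to $\lambda_k$, with the optimal loss of $\log k$.
\end{abstract}

\section{Introduction}

Let $G=(V,w)$ be an undirected graph on $n$ vertices with non-negative weights, possibly with loops. Every vertex has positive degree $\mu(v):=\sum_u w_{uv}$, and $\mu(S)$ denotes the total degree of $S$. Write $\partial S:=w(S,\ol S)$ for the weight of the edges leaving $S$. The expansion of a non-empty set and the $k$-way expansion of $G$ are
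\[
\phi(S):=\frac{\partial S}{\mu(S)}
\qquad\text{and}\qquad
\phi_k=\phi_k(G):=\min_{S_1,\dots,S_k}\ \max_i\phi(S_i),
\]
where the minimum is over $k$ disjoint non-empty sets. Let $L=I-P$ with $P_{uv}=w_{uv}/\mu(u)$, and let $0=\lambda_1\le\dots\le\lambda_n\le2$ be its eigenvalues. Cheeger's inequality~\cite{alon,AM} states that $\lambda_2/2\le\phi_2\le\sqrt{2\lambda_2}$. Kwok, Lau and Lee~\cite{KLL} strengthened the upper bound to
\begin{equation}\label{e:KLL}
\phi_2\cdot\phi_l=O(l)\,\lambda_2\qquad\text{for all }l\ge2 .
\end{equation}
In another direction, Li~\cite{Li} recently proved the sharp higher-order inequality
\begin{equation}\label{e:Li}
\phi_k=O\big(\sqrt{\lambda_k\log k}\big)\qquad\text{for all }k\ge2 .
\end{equation}
Neither can be improved by itself. They are two boundary cases of one question: how well does $\lambda_k$ control $\phi_k$ in a graph that does not have $l$ disjoint non-expanding sets?

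\subsection{Our results}

We answer this question up to a constant factor for all values of the parameters. All hidden constants are absolute, and logarithms are natural.

\subsubsection{$k$-way Expansion}

Our main theorem has three indices: $j$ is the number of sets we ask for, $k$ is the number of small eigenvalues, and $l$ is the index at which the graph starts to expand. For $j\le k\le l$, define
\[
\rho:=\frac{l-j+1}{k-j+1}\ge1 .
\]

\begin{theorem}\label{t:main}
For every graph and all $2\le j\le k\le l\le n$,
\[
\phi_j\cdot\phi_l=O\big(\rho+\sqrt{\log j\,\log l}\big)\,\lambda_k
\qquad\text{and}\qquad
\phi_j\cdot\sqrt{\lambda_l}=O\big(\rho+\sqrt{\log j}\big)\,\lambda_k .
\]
For every triple $(j,k,l)$, both bounds are tight up to an absolute constant.
\end{theorem}

Taking $j=k$ and using $\log l\le\log k+(l-k)$ gives the following.

\begin{corollary}\label{c:main}
For all $2\le k\le l\le n$,
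\[
\phi_k\cdot\phi_l=O(l-k+\log k)\,\lambda_k
\qquad\text{and}\qquad
\phi_k\cdot\sqrt{\lambda_l}=O\big(l-k+\sqrt{\log k}\big)\,\lambda_k .
\]
\end{corollary}

The first bound is (\ref{e:KLL}) when $k=2$ and is (\ref{e:Li}) when $l=k$. It shows in particular that $\phi_k\phi_l=O(l)\lambda_k$ for every $k\le l$, so (\ref{e:KLL}) extends to higher eigenvalues with no loss.

\subsubsection{Gaps in the Spectrum}

The logarithmic terms are needed only when $\lambda_k$ and $\lambda_l$ are comparable. This is the main step towards Theorem~\ref{t:main}.

\begin{theorem}\label{t:gap}
There is an absolute constant $C_0$ such that if $2\le j\le k\le l\le n$ and $\lambda_l\ge C_0\lambda_k$, then
\[
\phi_j\cdot\max\{\phi_l,\sqrt{\lambda_l}\}=O(\rho)\,\lambda_k .
\]
\end{theorem}

\begin{corollary}\label{c:gap}
If $\lambda_{k+1}\ge C_0\lambda_k>0$, then $\phi_k=O(\lambda_k/\sqrt{\lambda_{k+1}})$.
\end{corollary}

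Corollary~\ref{c:gap} supports the practice of reading the number of clusters from an eigengap. A constant ratio between consecutive eigenvalues already produces $k$ non-expanding sets, however large $k$ is.

\subsubsection{Vertex Expansion}

Our bound for vertex expansion goes through disjointly supported functions. Let $\RQ(f)$ denote the Rayleigh quotient of $f$.

\begin{theorem}\label{t:functions}
For $2\le k\le n$, there are $k$ disjointly supported non-zero functions $f_i\ge0$ with $\RQ(f_i)=O(\lambda_k\log k)$. If $\lambda_{k+1}\ge C_0\lambda_k$, they can be chosen with $\RQ(f_i)=O(\lambda_k)$.
\end{theorem}

As in~\cite{KLM,KLL,CKL}, the robust vertex expansion of $S$ and its product with the edge expansion are
\[
\phi^V(S):=\frac{\min\{\mu(T): T\subseteq\ol S,\ w(S,T)\ge\frac12\partial S\}}{\mu(S)}
\qquad\text{and}\qquad
\Psi(S):=\phi(S)\cdot\min\{\phi^V(S),1\}.
\]
Let $\Psi_k$ be the minimum of $\max_i\Psi(S_i)$ over $k$ disjoint non-empty sets.

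\begin{theorem}\label{t:vertex}
For $2\le k\le n$, we have $\lambda_k=\Omega(\Psi_k/\log k)$. If $\lambda_{k+1}\ge C_0\lambda_k$, then $\lambda_k=\Omega(\Psi_k)$.
\end{theorem}

The case $k=2$ contains Theorem~1 of~\cite{KLL}. Since $\Psi(S)\ge\phi(S)^2/2$, Theorem~\ref{t:vertex} also strengthens (\ref{e:Li}). The factor $\log k$ is necessary in both Theorem~\ref{t:functions} and Theorem~\ref{t:vertex}.

Unlike the results of~\cite{KLL}, ours are existence statements. We do not claim a polynomial time algorithm for finding the sets.

\subsection{Comparisons with Related Work}

\subsubsection{Improved Cheeger's Inequalities}

Kwok, Lau, Lee, Oveis Gharan and Trevisan~\cite{KLLOT} proved that $\phi_2=O(l)\lambda_2/\sqrt{\lambda_l}$, and deduced that for $l>k$,
\[
\phi_k=O(lk^6)\frac{\lambda_k}{\sqrt{\lambda_l}}
\qquad\text{and}\qquad
\phi_{(1-\delta)k}=O\Big(\frac{l\log^2k}{\delta^8k}\Big)\frac{\lambda_k}{\sqrt{\lambda_l}} .
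\]
Theorem~\ref{t:main} replaces these factors by $l-k+\sqrt{\log k}$ and $l/(\delta k)+\sqrt{\log k}$. Their method first finds disjointly supported functions and then rounds each one, so the losses of the two steps multiply. Even the optimal functions of Theorem~\ref{t:functions} would give only $O(l\log k)$ for $k$ sets in this way.

For $\lambda_2$, further bounds involving vertex boundaries appear in~\cite{MP,Mon,CKL,LT}.

\subsubsection{Higher-Order Cheeger's Inequalities}

Lee, Oveis Gharan and Trevisan~\cite{LOT} proved $\phi_k=O(k^2)\sqrt{\lambda_k}$. They and Louis, Raghavendra, Tetali and Vempala~\cite{LRTV} found $\Omega(k)$ sets of expansion $O(\sqrt{\lambda_k\log k})$. For exactly $k$ sets, Li~\cite{Li} reports a bound of $O(\log^{3/2}k)\sqrt{\lambda_k}$ in a book manuscript of Lau~\cite{Lau}, and improves it to (\ref{e:Li}). We do not use (\ref{e:Li}); a different proof of it falls out of our argument.

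Disjointly supported functions with Rayleigh quotient $O(k^6)\lambda_k$ were constructed in~\cite{LOT}, confirming a conjecture of Miclo. Earlier work of Li, described in~\cite{Li}, also produces such functions in the course of proving a polylogarithmic bound. The first half of Theorem~\ref{t:functions} can alternatively be obtained by combining (\ref{e:Li}) with Lemma~\ref{l:power} below.

The closest result to Theorem~\ref{t:gap} that we know is in~\cite{LOT}: if $\lambda_{4k}\ge C(\log k)^2\lambda_{2k}$, then $\phi_k=O(\sqrt{\lambda_{2k}})$. Theorem~\ref{t:gap} needs only a constant ratio, improves the conclusion to $O(\lambda_{2k}/\sqrt{\lambda_{4k}})$, and applies with no slack in the number of sets. Decompositions into expanders under gap assumptions are studied in~\cite{OT,SZZ}.

\subsection{Technical Overview}

We first use graph powering to reduce to the case where $\phi_l$ is a constant. This reduction follows Kwok and Lau~\cite{KL} and the appendix of~\cite{KLL}, adapted to many sets at once. After it, sets that are internally good expanders can be removed all together, changing the relevant eigenvalues by only a constant factor. This turns $l$ into $O(l-k)$.

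In what remains, we construct a measure $\sigma$ of total mass $O(l)$ that gives mass at least one to every non-expanding set. Minimizing $\phi(S)$ plus a multiple of $\sigma(S)$ turns any non-expanding set into a cluster with an internal spectral gap, at a cost proportional to its $\sigma$-mass. If a maximal family has fewer than $j$ clusters, then $k-j+1$ orthonormal functions of low energy almost avoid all of them. We rule this out by localizing these functions to sets of small $\sigma$-mass. Gaussian localization costs a logarithm. Under a spectral gap we combine it with the tensor square of the spectral embedding, and the cost of localizing is then exactly repaid by the decrease in $\sigma$-mass.

Several ingredients are borrowed. Cores and their boundary inequality (Lemma~\ref{l:core}) are used in~\cite{Lau,Li}, and related minimal sets in~\cite{OT}. Imposing one linear constraint per cluster also appears in~\cite{Li}. Lemma~\ref{l:sweep} refines the step function argument of~\cite{KLLOT}. The isotropy of the spectral embedding and the use of Gaussian projections come from~\cite{LOT,LRTV}. Lemma~\ref{l:nash} uses the standard passage from Faber--Krahn to Nash inequalities (see~\cite{GMT}), and Lemma~\ref{l:vertex} uses the jumping sequences of~\cite{LK,KLL}.

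\section{Graph Powering}

\subsection{Notation}

Norms and inner products of functions on $V$ are taken in $\ell^2(\mu)$, and $\|f\|_W^2:=\sum_{v\in W}\mu(v)f(v)^2$. The energy of $f$ is
\[
\E(f):=\ip f{Lf}=\sum_{\{u,v\}}w_{uv}(f(u)-f(v))^2\le2\|f\|^2,
\]
and $\RQ(f):=\E(f)/\|f\|^2$. For vector-valued functions we sum over the coordinates. The letter $C$ denotes an absolute constant that may change from line to line. A non-empty set is \emph{sparse} if its expansion is at most $1/8$.

For $T\subseteq W\subseteq V$, let $\partial_WT:=w(T,W\setminus T)$, and let $\E_W$ be the energy of the edges inside $W$. Let $\gap(W)$ be the minimum of $\E_W(f)/\|f\|_W^2$ over non-zero $f$ on $W$ with $\mu$-mean zero, or $\infty$ if $|W|=1$. For $U\subseteq V$, the Dirichlet eigenvalue $\lambda_i(U)$ is the $i$-th smallest eigenvalue of the form $\E$ on functions supported in $U$, or $\infty$ if $i>|U|$.

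We use three standard facts; see~\cite[Section 2]{LOT} for the first and the last.
\begin{itemize}
\item[(F1)] If $g\ge0$ is non-zero on $W$, then some non-empty $T\subseteq\supp g$ has $\partial_WT\le\mu(T)\sqrt{2\E_W(g)}/\|g\|_W$.
\item[(F2)] If $\gap(W)<\beta$, then some $g\ge0$ on $W$ has $\E_W(g)<\beta\|g\|_W^2$ and $\mu(\supp g)\le\mu(W)/2$. (Subtract a median from the minimizer, and take the positive or the negative part.)
\item[(F3)] For disjoint sets, $\E(\sum_ic_i\one_{S_i})\le2\sum_ic_i^2\,\partial S_i$. In particular, $\lambda_k\le2\phi_k$.
\end{itemize}

\subsection{Reduction to Constant $l$-way Expansion}

All our upper bounds are derived from the following proposition.

\begin{proposition}\label{p:normal}
There is an absolute constant $A_2$ with the following property. Let $1\le j\le k\le l\le n$, and suppose that $\phi_l>1/8$ and $\lambda_k\le\lambda$ with $\lambda>0$. Let $\Lambda\ge1$, and assume that either
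\[
\text{\rm(a)}\ \ \Lambda\ge\log(2k),\qquad\text{or}\qquad\text{\rm(b)}\ \ \Lambda=1\text{ and }\lambda_l\ge A_2\lambda .
\]
Then $\phi_j\le A_2\,\rho\Lambda\lambda$.
\end{proposition}

We first show how it implies the theorems. For $t>0$, let $G_t$ be the graph with weights $\mu(u)(e^{-tL})_{uv}$. It has the same degrees as $G$, and its eigenvalues are $\lambda_i(G_t)=1-e^{-t\lambda_i}\le t\lambda_i$.

\begin{lemma}[Powering Lemma]\label{l:power}
Suppose $\varphi:=\phi_i(G_t)\le1/8$. Then $G$ has $i$ disjointly supported non-zero non-negative functions with Rayleigh quotient at most $32\varphi/t$. If $t\ge1$, then also $\phi_i(G)\le56\varphi/\sqrt t$.
\end{lemma}

\begin{proof}
Take $i$ disjoint sets of expansion at most $\varphi$ in $G_t$. For each such set $S$, let $g=e^{-tL}\one_S$. These $i$ functions are non-negative and their sum is at most one, so the sets $\{g>1/2\}$ are disjoint. We have
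\[
\sum_{v\in S}\mu(v)(1-g(v))=\sum_{v\notin S}\mu(v)g(v)=\ip{\one_S}{(I-e^{-tL})\one_S}\le\varphi\mu(S).
\]
Hence $\mu\{g\ge3/4\}\ge(1-4\varphi)\mu(S)\ge\mu(S)/2$, and the set $D=\{1/2<g<3/4\}$ has $\mu(D)\le8\varphi\mu(S)$. Since $xe^{-2x}\le1-e^{-x}$ for $x\ge0$,
\[
\E(g)=\ip{\one_S}{Le^{-2tL}\one_S}\le\varphi\mu(S)/t .
\]
The function $(g-1/2)_+$ has squared norm at least $\mu(S)/32$, and the first statement follows.

Let $\bar g$ be $g$ clipped to $[1/2,3/4]$. The edges meeting $D$ have total weight at most $\mu(D)$, and along every other edge $\bar g$ changes by $0$ or $1/4$. By Cauchy--Schwarz, for $t\ge1$,
\[
\int_{1/2}^{3/4}\partial\{g>s\}\,ds=\sum_{\{u,v\}}w_{uv}|\bar g(u)-\bar g(v)|
\le\sqrt{\mu(D)\E(g)}+4\E(g)\le\frac{7\varphi\mu(S)}{\sqrt t}.
\]
So some $\{g>s\}$ with $1/2<s<3/4$ has boundary at most $28\varphi\mu(S)/\sqrt t$, and its volume is at least $\mu(S)/2$.
\end{proof}

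\subsection{Proofs of Theorems~\ref{t:main}, \ref{t:gap} and \ref{t:functions}}

If $\lambda_k=0$, then $G$ has $k$ components and all the statements are trivial, so assume $\lambda_k>0$. Set $C_0:=2A_2$. Since $1-e^{-x}\ge x/2$ on $[0,1]$, powering preserves a gap:
\begin{equation}\label{e:keepgap}
\text{if }\lambda_l\ge C_0\lambda_k\text{ and }C_0t\lambda_k\le1,\quad\text{then }\lambda_l(G_t)\ge A_2t\lambda_k .
\end{equation}
Below, Proposition~\ref{p:normal} is always applied to $G_t$ with $\lambda=t\lambda_k$.

\begin{proof}[Proof of Theorem~\ref{t:functions}]
Let $t=1/(16A_2\lambda_k\log(2k))$. If $\phi_k(G_t)>1/8$, then case (a) with $j=k=l$ gives $\phi_k(G_t)\le1/16$, a contradiction. So $\phi_k(G_t)\le1/8$, and Lemma~\ref{l:power} gives $k$ functions with Rayleigh quotient at most $4/t$.

If $\lambda_{k+1}\ge C_0\lambda_k$, let $t=1/(16A_2\lambda_k)$ instead. Either $\phi_{k+1}(G_t)\le1/8$, or (\ref{e:keepgap}) and case (b) with $j=k$, $l=k+1$, $\rho=2$ give $\phi_k(G_t)\le1/8$. Either way $\phi_k(G_t)\le1/8$, and we finish as before.
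\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Suppose $t\ge1$ and $\phi_l(G_t)>1/8$. If $\rho t\lambda_k\le1/(8A_2)$, then (\ref{e:keepgap}) and case (b) give $\phi_j(G_t)\le A_2\rho t\lambda_k\le1/8$, and we can apply Lemma~\ref{l:power}. Therefore
\begin{equation}\label{e:either}
\text{either}\quad\phi_j=O(\rho\lambda_k\sqrt t)\quad\text{or}\quad1/t=O(\rho\lambda_k).
\end{equation}
First take $t=64/\phi_l^2$. Then $\phi_l(G_t)>1/8$, as otherwise Lemma~\ref{l:power} would give $\phi_l\le7\phi_l/8$. Since $\phi_j\le\phi_l$, both alternatives in (\ref{e:either}) imply $\phi_j\phi_l=O(\rho\lambda_k)$.

Next take $t=2/\lambda_l\ge1$. Then $\phi_l(G_t)\ge(1-e^{-2})/2>1/8$ by (F3). The first alternative is the bound $\phi_j\sqrt{\lambda_l}=O(\rho\lambda_k)$ that we want. In the second alternative $\lambda_l=O(\rho\lambda_k)$, and we have just shown $\phi_j^2\le\phi_j\phi_l=O(\rho\lambda_k)$. The same bound follows.
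\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\lambda_l\ge C_0\lambda_k$, apply Theorem~\ref{t:gap}. Otherwise $\lambda_j\le\lambda_l<C_0\lambda_k$. Theorem~\ref{t:functions} and (F1) then give $\phi_j=O(\sqrt{\lambda_k\log j})$ and $\phi_l=O(\sqrt{\lambda_k\log l})$, and both bounds follow. Tightness is proved in Appendix~\ref{s:tight}.
\end{proof}

\section{Removing Expanders}

In this section we derive Proposition~\ref{p:normal} from a version for subsets, in which the numerator $l-j+1$ of $\rho$ is replaced by $l$.

\begin{proposition}\label{p:domain}
There is an absolute constant $A_1\ge1$ with the following property. Let $1\le j\le k\le l$. Suppose that $U\subseteq V$ does not contain $l$ disjoint sparse sets, and that $\lambda_k(U)\le\lambda$ with $0<\lambda<\infty$. Let $\Lambda\ge1$, and assume that either
\[
\text{\rm(a)}\ \ \Lambda\ge\log(2k),\qquad\text{or}\qquad\text{\rm(b)}\ \ \lambda_l(U)\ge32\lambda .
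\]
Then $U$ contains $j$ disjoint non-empty sets of expansion at most $A_1\Lambda\lambda\,l/(k-j+1)$.
\end{proposition}

\subsection{Cores}

A non-empty set $S$ is a \emph{core} if none of its non-empty subsets has smaller expansion. Every non-empty set contains a core of no larger expansion.

\begin{lemma}[\cite{Lau,Li}]\label{l:core}
If $S$ is a core and $T\subseteq S$, then
\[
w(T,\ol S)\le\partial_ST+\phi(S)\mu(T)\qquad\text{and}\qquad\partial T\le2\partial_ST+\phi(S)\mu(T).
\]
Consequently, if $0<\mu(T)\le\mu(S)/2$ and $\partial_ST\le\eta\mu(T)$, then $T$ and $S\setminus T$ both have expansion at most $\phi(S)+2\eta$.
\end{lemma}

\begin{proof}
We have $\partial S-w(T,\ol S)+\partial_ST=\partial(S\setminus T)\ge\phi(S)(\mu(S)-\mu(T))$, which is the first inequality. Adding $\partial_ST$ gives the second. For the last statement, apply the second inequality to $T$ and to $S\setminus T$.
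\end{proof}

\subsection{Proof of Proposition~\ref{p:normal}}

Let $c_0=2^{-11}$, $B=4+8/c_0$, $A_2=64A_1B$ and $\alpha=4A_1B\Lambda\lambda$. We may assume $\alpha\le1/16$, since otherwise $\phi_j\le1\le A_2\Lambda\lambda$. In particular, $\lambda\le c_0/2$.

Call $S$ an \emph{atom} if $\phi(S)\le\alpha$ and $\gap(S)\ge c_0$. Take a maximal family $S_1,\dots,S_a$ of disjoint atoms. If $a\ge j$ we are done, so assume $a<j$. Let $U$ be the complement of their union, and put $(j',k',l')=(j-a,k-a,l-a)$. Atoms are sparse and $\phi_l>1/8$, so $U$ does not contain $l'$ disjoint sparse sets.

We claim that $\lambda_{k'}(U)\le B\lambda$. In the span of the first $k$ eigenfunctions, the functions with mean zero on every atom form a space of dimension at least $k'$. Each such $f$ has $\|f\|_{\ol U}^2\le\E(f)/c_0\le\lambda\|f\|^2/c_0$. Hence
\[
\|f\one_U\|^2\ge\tfrac12\|f\|^2
\qquad\text{and}\qquad
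\E(f\one_U)\le2\E(f)+4\|f\|_{\ol U}^2\le(2+4/c_0)\lambda\|f\|^2,
\]
and the claim follows from the min-max principle.

In case (b), we also claim that $\lambda_{l'}(U)\ge32B\lambda$. We may assume $|U|\ge l'$. The first $l'$ Dirichlet eigenfunctions of $U$ and the indicators of the atoms span a space of dimension $l$. By (F3) and $\E(f+g)\le2\E(f)+2\E(g)$, this space shows that $\lambda_l\le\max\{2\lambda_{l'}(U),4\alpha\}$. Since $\lambda_l\ge A_2\lambda=16\alpha$, we get $\lambda_{l'}(U)\ge A_2\lambda/2\ge32B\lambda$.

So in both cases Proposition~\ref{p:domain} applies to $U$ with parameters $k'$, $l'$ and $B\lambda$.

Suppose that $k'\ge3l'/4$. Then $\lceil l'/2\rceil\le k'$ and $k'-\lceil l'/2\rceil+1\ge l'/4$. By Proposition~\ref{p:domain}, $U$ contains $\lceil l'/2\rceil$ disjoint sets of expansion at most $\alpha$, which we may take to be cores. By maximality none of them is an atom, so each has gap less than $c_0$. By (F2), (F1) and Lemma~\ref{l:core}, each splits into two sets of expansion at most $\alpha+2\sqrt{2c_0}\le1/8$. This gives $l'$ disjoint sparse sets in $U$, a contradiction.

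Therefore $k'<3l'/4$, that is, $l'<4(l-k)\le4(l-j+1)$. Since $k'-j'=k-j$, Proposition~\ref{p:domain} gives $j'$ disjoint subsets of $U$ of expansion at most $\rho\alpha$. Together with the atoms, they show $\phi_j\le\rho\alpha\le A_2\rho\Lambda\lambda$. \qed

\section{Localization}

This section proves Proposition~\ref{p:domain}. Throughout, $U$ is a set that does not contain $l$ disjoint sparse sets.

\subsection{Counting Measure and Sweep Lemma}

\begin{lemma}\label{l:measure}
There is a measure $\sigma$ on $V$ with $\sigma(V)\le24l$ such that every non-empty $B\subseteq U$ with $\phi(B)\le1/24$ has $\sigma(B)\ge1$.
\end{lemma}

\begin{proof}
As long as possible, let $B_i$ be a sparse subset of $U\setminus(B_1\cup\dots\cup B_{i-1})$ of minimum volume. There are fewer than $l$ steps, and the volumes are non-decreasing. Define
\[
\sigma(B):=24\sum_i\frac{\mu(B\cap B_i)}{\mu(B_i)} .
\]
Given $B$ as in the statement, let $X$ be the union of those $B_i$ with $\mu(B_i)\le\mu(B)$. Suppose $\mu(B\cap X)<\mu(B)/24$. Since $\partial(B\setminus X)\le\partial B+\mu(B\cap X)$, the set $B\setminus X$ has expansion at most $2/23$, so it is sparse. The procedure would then have chosen one more set of volume at most $\mu(B)$, a contradiction. Hence $\sigma(B)\ge24\mu(B\cap X)/\mu(B)\ge1$.
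\end{proof}

We fix this measure $\sigma$. The next lemma rounds a function to sets with a loss that is linear in the $\sigma$-mass of its support.

\begin{lemma}[Sweep Lemma]\label{l:sweep}
Let $g\ge0$ be a function on $W\subseteq V$ with $\sigma(\supp g)\le M$, where $M\ge1$. Suppose that every $B\subseteq\supp g$ with $\sigma(B)<1$ has $\partial_WB\ge\mu(B)/96$. Then there are sets $T_i\subseteq\supp g$, $i\in\mathbb Z$, with
\[
\frac{g^2}{16}\le\sum_i4^i\one_{T_i}\le\frac{4g^2}3
\qquad\text{and}\qquad
\sum_i4^i\,\partial_WT_i\le CM\,\E_W(g).
\]
\end{lemma}

\begin{proof}
Scan $(2^i,2^{i+1})$ upwards, and make a cut at the first value $b$ with $\sigma\{a<g\le b\}\ge1$, where $a$ is the previous cut (initially $2^i$). Repeating this makes at most $M$ cuts. It leaves a family $\mathcal I_i$ of at most $2M$ open intervals $I$, each with $\sigma(g^{-1}(I))<1$. By Cauchy--Schwarz, $\sum_{I\in\mathcal I_i}|I|^2\ge4^i/(2M)$.

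For $I=(a,b)$, let $g_I=\min\{(g-a)_+,b-a\}$, $T_I=\{g>(a+b)/2\}$ and $e=g_I-|I|\one_{T_I}$. The function $|e|=\min\{g_I,|I|-g_I\}$ is supported in $g^{-1}(I)$, and its energy is at most $\E_W(g_I)$. By the hypothesis and (F1), $\|e\|_W^2\le2\cdot96^2\,\E_W(g_I)$. Therefore
\[
|I|^2\,\partial_WT_I=\E_W(g_I-e)\le2\E_W(g_I)+4\|e\|_W^2\le C\,\E_W(g_I).
\]
Let $T_i$ be the set $T_I$, $I\in\mathcal I_i$, of least boundary. Then $4^i\partial_WT_i\le CM\sum_{I\in\mathcal I_i}\E_W(g_I)$. All the intervals are disjoint, so $\sum_i\sum_{I\in\mathcal I_i}\E_W(g_I)\le\E_W(g)$, and the second bound follows. The first follows from $\{g\ge2^{i+1}\}\subseteq T_i\subseteq\{g>2^i\}$.
\end{proof}

\subsection{Clusters}

\begin{lemma}\label{l:descent}
There is an absolute constant $A_0\ge1$ with the following property. Let $\beta>0$, and let $T\subseteq U$ be non-empty with $\phi(T)+A_0\beta\sigma(T)\le1/48$. Then $T$ contains a core $S$ with $\phi(S)\le\phi(T)+A_0\beta\sigma(T)$ and $\gap(S)\ge\beta$.
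\end{lemma}

\begin{proof}
Choose a non-empty $S\subseteq T$ minimizing $\phi(S)+A_0\beta\sigma(S)$. As $\sigma$ is monotone, $S$ is a core, and it satisfies the stated bound on $\phi(S)$. In particular $\phi(S)\le1/48$, so $\sigma(S)\ge1$. If $B\subseteq S$ has $\sigma(B)<1$, then Lemmas~\ref{l:measure} and~\ref{l:core} give
\[
\mu(B)/24\le\partial B\le2\partial_SB+\mu(B)/48 .
\]
Thus Lemma~\ref{l:sweep} applies with $W=S$ and $M=\sigma(S)$.

Suppose $\gap(S)<\beta$, and apply Lemma~\ref{l:sweep} to the function given by (F2). We obtain $\sum_i4^i\partial_ST_i<C'\beta\sigma(S)\sum_i4^i\mu(T_i)$ for an absolute constant $C'\ge1$. So some $T_i$ has $0<\mu(T_i)\le\mu(S)/2$ and $\partial_ST_i\le C'\beta\sigma(S)\mu(T_i)$. By Lemma~\ref{l:core}, both $T_i$ and $S\setminus T_i$ have expansion at most $\phi(S)+2C'\beta\sigma(S)$. One of them has $\sigma$-mass at most $\sigma(S)/2$. With $A_0=5C'$, this contradicts the choice of $S$.
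\end{proof}

We now begin the proof of Proposition~\ref{p:domain}. Let $K\ge1$ be a large absolute constant, to be chosen at the end. The constants $C$ below do not depend on $K$. Put
\[
r=k-j+1,\qquad M_0=Kl/r,\qquad\beta=K\Lambda\lambda,\qquad\theta=A_0M_0\beta .
\]
We will find $j$ disjoint sets of expansion at most $96\theta$, so that $A_1=96A_0K^2$. If $\theta>1/96$, any $j$ singletons in $U$ will do. Assume $\theta\le1/96$.

A \emph{cluster} is a core $S\subseteq U$ with $\phi(S)\le2\theta$ and $\gap(S)\ge\beta$. Take a maximal family $S_1,\dots,S_a$ of disjoint clusters, and let $Z$ be their union. Suppose for a contradiction that $a<j$.

\begin{lemma}\label{l:FK}
If $1\le M\le M_0$, and $g\ge0$ is supported in $U$ with $\sigma(\supp g)\le M$, then
\[
\|g\|^2\le C\|g\|_Z^2+\frac{CM}\theta\,\E(g).
\]
\end{lemma}

\begin{proof}
Let $T\subseteq U$ with $\sigma(T)\le M_0$. Then $\partial(T\setminus Z)\ge\theta\mu(T\setminus Z)$, as otherwise Lemma~\ref{l:descent} would give a new cluster inside $T\setminus Z$. Applying Lemma~\ref{l:core} to each $T\cap S_i$,
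\begin{align*}
\theta\mu(T\setminus Z)&\le w(T\setminus Z,\ol T)+\sum_iw(T\cap S_i,\ol{S_i})\\
&\le w(T\setminus Z,\ol T)+\sum_i\partial_{S_i}(T\cap S_i)+2\theta\mu(T\cap Z)
\ \le\ \partial T+2\theta\mu(T\cap Z).
\end{align*}
So $\mu(T)\le\partial T/\theta+3\mu(T\cap Z)$. By Lemma~\ref{l:measure}, we may apply Lemma~\ref{l:sweep} to $g$ with $W=V$. Summing the last inequality over the resulting sets $T_i$ with weights $4^i$ proves the lemma.
\end{proof}

\subsection{Spectral Embedding}

In the span of the first $k$ Dirichlet eigenfunctions of $U$, choose orthonormal functions $f_1,\dots,f_r$ with mean zero on every cluster. This is possible because $a\le j-1$. Write
\[
F(v):=(f_1(v),\dots,f_r(v))=h_vx_v,\qquad m(v):=\mu(v)h_v^2,
\]
where $h_v\ge0$ and $x_v$ is a unit vector (arbitrary if $h_v=0$). Then
\begin{equation}\label{e:mass}
m(V)=r,\qquad\E(F)\le r\lambda,\qquad m(Z)\le\E(F)/\beta\le r/K .
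\end{equation}
Orthonormality and a direct expansion give, for all $y\in\mathbb R^r$ and $u,v\in V$,
\begin{equation}\label{e:iso}
\sum_pm(p)\ip{x_p}y^2=|y|^2,\qquad
|F(u)-F(v)|^2=(h_u-h_v)^2+h_uh_v|x_u-x_v|^2 .
\end{equation}
For $D\subseteq V$, let $\E[D]$ be the contribution to $\E(F)$ of the edges with at least one endpoint in $D$.

The next lemma applies Lemma~\ref{l:FK} to a whole family of cutoffs of $h$ at once.

\begin{lemma}\label{l:nash}
Let $(Y_v)_{v\in V}$ be non-negative functions in a space $L^2(\Omega)$, with norm denoted by $|\cdot|$, such that $Y_v=0$ for $v\notin D$. Suppose that $\kappa\ge1$ and that, for all $u,v\in V$,
\[
|Y_v|\le2,\qquad|Y_u-Y_v|\le\kappa|x_u-x_v|,\qquad\sum_pm(p)\ip{Y_u}{Y_p}\le b .
\]
Then for $1\le M\le M_0$,
\[
\sum_vm(v)|Y_v|^2\le C\Big(m(Z\cap D)+\frac{M\kappa^2}\theta\,\E[D]+\frac bM\,\sigma(D)\Big).
\]
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega$. Let $\chi_v=Y_v(\omega)$, $\eta=\frac1M\sum_u\sigma(u)\chi_u$ and $g(v)=h_v(\chi_v-\eta)_+$. Then $g$ is supported in $U$, and $\sigma(\supp g)\le M$ by Markov's inequality. Since $\chi^2\le(\chi-\eta)_+^2+2\eta\chi$, Lemma~\ref{l:FK} gives
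\begin{equation}\label{e:scalar}
\sum_vm(v)\chi_v^2\le C\sum_{v\in Z}m(v)\chi_v^2+\frac{CM}\theta\E(g)+\frac2M\sum_{u,v}\sigma(u)m(v)\chi_u\chi_v .
\end{equation}
For an edge $\{u,v\}$ with $h_u\ge h_v$,
\[
(g(u)-g(v))^2\le2(h_u-h_v)^2\chi_u^2+2h_uh_v(\chi_u-\chi_v)^2 .
\]
By (\ref{e:iso}), the integral of the right hand side over $\omega$ is at most $8\kappa^2|F(u)-F(v)|^2$, and it is zero unless the edge meets $D$. Integrating (\ref{e:scalar}) over $\omega$ proves the lemma.
\end{proof}

Our basic cutoffs are the functions $\Gamma^\tau_v(\gamma):=\exp(\tau\ip\gamma{x_v}-\tau^2)$ of a standard Gaussian vector $\gamma\in\mathbb R^r$. They satisfy
\begin{equation}\label{e:gauss}
\ip{\Gamma^\tau_u}{\Gamma^\tau_v}=e^{-\tau^2(1-\ip{x_u}{x_v})},\qquad|\Gamma^\tau_v|=1,\qquad|\Gamma^\tau_u-\Gamma^\tau_v|\le\tau|x_u-x_v| .
\end{equation}
Call $v$ \emph{near} $u$ if $\ip{x_u}{x_v}\ge1/2$. If $v$ is not near $u$, then $\ip{\Gamma^\tau_u}{\Gamma^\tau_v}\le e^{-\tau^2/2}$.

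\subsection{Case (a): No Gap}

Take $Y_v=\Gamma^\tau_v$ with $\tau^2=2\log(2k)\le2\Lambda$, and take $D=V$, $\kappa=\tau$ and $M=M_0$. By (\ref{e:iso}), the vertices near $u$ have $m$-mass at most $4$. So we may take $b=4+r/(2k)\le5$. Lemma~\ref{l:nash} and (\ref{e:mass}) give
\[
r\le C\Big(\frac rK+\frac{M_0\Lambda r\lambda}\theta+\frac l{M_0}\Big)\le\frac{Cr}K,
\]
which is a contradiction for large $K$.

\subsection{Case (b): With a Gap}

We adapt the cutoffs to the concentration of the embedding around each vertex. Define $X_v\in L^2(m)$ by $X_v(p)=\ip{x_p}{x_v}^2$, and let $z_v=|X_v|$. Thus $z_v^2=\sum_pm(p)\ip{x_p}{x_v}^4$. From (\ref{e:iso}),
\begin{equation}\label{e:X}
z_v\le1,\qquad|X_u-X_v|\le2|x_u-x_v|,\qquad\sum_vm(v)\ip{X_u}{X_v}=1 .
\end{equation}
Also, the vertices near $u$ have $m$-mass at most $16z_u^2$. Let $N=\{v:z_v^2<1/M_0\}$. We bound $m(\ol N)$ by Lemma~\ref{l:nash}, and $m(N)$ by the spectral gap.

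\begin{lemma}\label{l:high}
$m(\ol N)\le Cr/K$.
\end{lemma}

\begin{proof}
Let $\xi:[0,\infty)\to[0,1]$ be $4$-Lipschitz, equal to one on $[1/2,1]$, and zero outside $(1/4,2)$. On any Hilbert space, the map $X\mapsto\xi(|X|)X$ is $9$-Lipschitz and is bounded in norm by $2$. For each power of two $s$ with $M_0^{-1/2}\le s\le1$, define
\[
Y_v=\xi(z_v/s)\,\frac{X_v}s\otimes\Gamma_v^{1/s},\qquad D_s=\{v:s/4<z_v<2s\}.
\]
These are non-negative functions on a product space, and $Y_v=0$ for $v\notin D_s$. By (\ref{e:gauss}) and (\ref{e:X}), we have $|Y_v|\le2$ and $|Y_u-Y_v|\le(20/s)|x_u-x_v|$. For $u\in D_s$, we separate the vertices near $u$ from the others and get
\[
\sum_vm(v)\ip{Y_u}{Y_v}\le4\cdot16z_u^2+s^{-2}e^{-1/(2s^2)}\sum_vm(v)\ip{X_u}{X_v}\le256s^2+8s^2,
\]
where we used $e^{-y}\le2/y^2$.

Apply Lemma~\ref{l:nash} with $\kappa=20/s$, $b=264s^2$ and $M=M_0s^2\in[1,M_0]$. The scale $s$ cancels in both $M\kappa^2$ and $b/M$. Since $|Y_v|\ge1/2$ whenever $s/2\le z_v\le s$,
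\[
m\{v:s/2\le z_v\le s\}\le C\Big(m(Z\cap D_s)+\frac{M_0}\theta\E[D_s]+\frac{\sigma(D_s)}{M_0}\Big).
\]
The sets on the left cover $\ol N$. Each vertex lies in at most three of the sets $D_s$, and so each edge meets at most six. Summing over $s$ and using (\ref{e:mass}),
\[
m(\ol N)\le C\Big(\frac rK+\frac{M_0r\lambda}\theta+\frac l{M_0}\Big)\le\frac{Cr}K .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:low}
$m(N)\le rK^{-1/4}+r/4$.
\end{lemma}

\begin{proof}
Let $J(v)=h_v\,x_v\otimes x_v$. This vector-valued function is supported in $U$, and $\|J\|^2=r$. Since $|x_u\otimes x_u-x_v\otimes x_v|^2\le2|x_u-x_v|^2$, the second identity in (\ref{e:iso}), applied to $J$ and to $F$, gives $\E(J)\le2\E(F)\le2r\lambda$.

Let $\Pi$ be the orthogonal projection onto the span of the first $\min\{l-1,|U|\}$ orthonormal Dirichlet eigenfunctions $\psi_i$ of $U$, applied to each coordinate. By assumption (b),
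\[
\|J-\Pi J\|^2\le2r\lambda/\lambda_l(U)\le r/16 .
\]
The kernel $\pi(u,v)=\sum_i\psi_i(u)\psi_i(v)$ satisfies $\sum_{u,v}\mu(u)\mu(v)\pi(u,v)^2\le l$. So for $J_N=J\one_N$, Cauchy--Schwarz gives
\begin{align*}
\|\Pi J_N\|^2&=\sum_{u,v\in N}\mu(u)\mu(v)\,\pi(u,v)\,h_uh_v\ip{x_u}{x_v}^2\\
&\le\Big(l\sum_{u,v\in N}m(u)m(v)\ip{x_u}{x_v}^4\Big)^{1/2}
\le\Big(\frac{lr}{M_0}\Big)^{1/2}=\frac r{\sqrt K}.
\end{align*}
Finally, $m(N)=\ip{J_N}J=\ip{\Pi J_N}J+\ip{J_N}{J-\Pi J}\le rK^{-1/4}+r/4$.
\end{proof}

The two lemmas give $r\le Cr/K+rK^{-1/4}+r/4$, which is false for large $K$. So there are at least $j$ clusters in both cases, and Proposition~\ref{p:domain} is proved. \qed

\section{Vertex Expansion}

Theorem~\ref{t:vertex} follows by applying the next lemma to each function in Theorem~\ref{t:functions}. The lemma is a version of Theorem~1 of~\cite{KLL} for functions that need not be eigenvectors.

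\begin{lemma}\label{l:vertex}
For every non-zero $f\ge0$, some non-empty $S\subseteq\supp f$ has $\Psi(S)\le64\RQ(f)$.
\end{lemma}

\begin{proof}
Number the vertices so that $f(1)\ge\dots\ge f(n)$. Let $\psi$ be the minimum of $\Psi([1,p])$ over the prefixes contained in $\supp f$. We may assume $\psi>0$, so that all these prefixes have positive boundary.

Fix an integer $i$ such that $\{f\ge2^{i+1}\}=[1,p_0]$ is non-empty, and let $g_i$ be $f$ clipped to $[2^i,2^{i+1}]$. Write $\mu_a=\mu([1,p_a])$ and $\partial_a=\partial[1,p_a]$. As long as $f(p_a)>2^i$, let $p_{a+1}$ be the least index with $w([1,p_a],[p_a+1,p_{a+1}])\ge\partial_a/2$. Then
\[
w([1,p_a],[p_{a+1},n])\ge\partial_a/2
\qquad\text{and}\qquad
\phi^V([1,p_a])\le\mu_{a+1}/\mu_a-1 .
\]
Since $\min\{y-1,1\}\le2(1-1/y)$ for $y\ge1$, the second inequality implies
\[
\frac1{\partial_a}\le\frac2\psi\Big(\frac1{\mu_a}-\frac1{\mu_{a+1}}\Big).
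\]
The drops $\delta_a=g_i(p_a)-g_i(p_{a+1})$ sum to $2^i$. Along an edge $\{u,v\}$ with $u<v$, the function $g_i$ drops by at least the sum of those $\delta_a$ with $u\le p_a$ and $v\ge p_{a+1}$. Hence $\E(g_i)\ge\frac12\sum_a\partial_a\delta_a^2$. By Cauchy--Schwarz and telescoping,
\[
4^i\le\Big(\sum_a\partial_a\delta_a^2\Big)\Big(\sum_a\frac1{\partial_a}\Big)\le\frac{4\,\E(g_i)}{\psi\,\mu\{f\ge2^{i+1}\}} .
\]
Summing over $i$ gives $\psi\|f\|^2/16\le\psi\sum_i4^i\mu\{f\ge2^{i+1}\}\le4\sum_i\E(g_i)\le4\E(f)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alon} N. Alon. Eigenvalues and expanders. \emph{Combinatorica} 6, 1986.
\bibitem{AM} N. Alon and V. Milman. $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators. \emph{J. Combin. Theory Ser. B} 38, 1985.
\bibitem{Borell} C. Borell. Geometric bounds on the Ornstein--Uhlenbeck velocity process. \emph{Z. Wahrsch. Verw. Gebiete} 70, 1985.
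\bibitem{CKL} S. O. Chan, T. C. Kwok and L. C. Lau. Random walks and evolving sets: faster convergences and limitations. arXiv:1507.02069.
\bibitem{GMT} S. Goel, R. Montenegro and P. Tetali. Mixing time bounds via the spectral profile. \emph{Electron. J. Probab.} 11, 2006.
\bibitem{KLM} R. Kannan, L. Lov\'asz and R. Montenegro. Blocking conductance and mixing in random walks. \emph{Combin. Probab. Comput.} 15, 2006.
\bibitem{KL} T. C. Kwok and L. C. Lau. Lower bounds on expansions of graph powers. APPROX/RANDOM 2014.
\bibitem{KLL} T. C. Kwok, L. C. Lau and Y. T. Lee. Improved Cheeger's inequality and analysis of local graph partitioning using vertex expansion and expansion profile. arXiv:1504.00686.
\bibitem{KLLOT} T. C. Kwok, L. C. Lau, Y. T. Lee, S. Oveis Gharan and L. Trevisan. Improved Cheeger's inequality: analysis of spectral partitioning algorithms through higher order spectral gap. STOC 2013; arXiv:1301.5584.
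\bibitem{Lau} L. C. Lau. Book manuscript, Theorem 7.17 and Lemma 7.18, as cited in~\cite{Li}.
\bibitem{LT} L. C. Lau and D. Tjowasi. On the Houdr\'e--Tetali conjecture about an isoperimetric constant of graphs. arXiv:2407.11357.
\bibitem{LOT} J. R. Lee, S. Oveis Gharan and L. Trevisan. Multi-way spectral partitioning and higher-order Cheeger inequalities. STOC 2012; arXiv:1111.1055.
\bibitem{Li} Y. Li. A sharp higher-order Cheeger inequality. arXiv:2609.35369, 2026.
\bibitem{LRTV} A. Louis, P. Raghavendra, P. Tetali and S. Vempala. Many sparse cuts via higher eigenvalues. STOC 2012.
\bibitem{LK} L. Lov\'asz and R. Kannan. Faster mixing via average conductance. STOC 1999.
\bibitem{Mon} R. Montenegro. Sharp edge, vertex, and mixed Cheeger type inequalities for finite Markov kernels. arXiv:math/0606167.
\bibitem{MP} B. Morris and Y. Peres. Evolving sets, mixing and heat kernel bounds. \emph{Probab. Theory Related Fields} 133, 2005.
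\bibitem{OT} S. Oveis Gharan and L. Trevisan. Partitioning into expanders. SODA 2014; arXiv:1309.3223.
\bibitem{SZZ} H. Sun, Y. Zhang and Y. Zhou. Faster cluster decomposition with stronger bi-criteria guarantee. arXiv:2611.06008, 2026.
\end{thebibliography}

\appendix

\section{Tight Examples}\label{s:tight}

Fix $2\le j\le k\le l$. Each bound in Theorem~\ref{t:main} is a sum of two terms, and we give an example for each term. When $\rho<2$ the logarithmic term dominates up to a constant, so the first example is needed only for $\rho\ge2$.

\subsection{The Term $\rho$}

Let $r=k-j+1$ and $s=\lfloor\rho\rfloor\ge2$. Take a center, and attach to it $r$ paths with $s$ vertices each and $l-j+1-rs$ further leaves, all with unit weights. Add $j-2$ isolated vertices with loops. This graph has $l$ vertices, so $\phi_l=1$ and $\lambda_l\ge1$.

Among any $j$ disjoint sets, one avoids the center and the isolated vertices. Each path or leaf that it meets contributes at least $1$ to its boundary and at most $2s$ to its volume. Hence $\phi_j\ge1/(2s)$.

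Consider the functions that are arbitrary on the isolated vertices, affine along each path including the center, and equal on the further leaves to their value at the center. They form a space of dimension $(j-2)+1+r=k$. A path with slope $c$ contributes $c^2s$ to the energy and at least $c^2s(s^2-1)/12\ge c^2s^3/16$ to the squared norm. So $0<\lambda_k\le16/s^2$, and both $\phi_j\phi_l$ and $\phi_j\sqrt{\lambda_l}$ are $\Omega(\rho)\lambda_k$. For large $\rho$, this graph also satisfies the hypothesis of Theorem~\ref{t:gap}.

\subsection{The Logarithmic Terms}

We use the Gaussian analogue of the noisy hypercube example in~\cite{LOT}. Let $\epsilon=1/(2\log l)$. Let $X,X'$ be independent standard Gaussian vectors in $\mathbb R^l$, and let $Y=(1-\epsilon)X+\sqrt{2\epsilon-\epsilon^2}\,X'$. Divide $\mathbb R$ into $q$ intervals of equal Gaussian measure. The vertices of the graph are the resulting $q^l$ boxes, with weights $w_{BB'}=\Pr[X\in B,\,Y\in B']$.

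The Gaussian noise operator has eigenvalues $(1-\epsilon)^i$, and the eigenspaces for $i=0,1$ consist of the affine functions. Hence $\lambda_2\ge\epsilon$. Approximating the affine functions by functions that are constant on boxes gives $\lambda_l\le2\epsilon$ for large $q$.

Borell's theorem~\cite{Borell} states that among sets $S$ of given Gaussian measure, half-spaces minimize $\Pr[X\in S,\,Y\notin S]$. Let $2\le i\le l$. One of any $i$ disjoint sets has measure at most $1/i$. Its expansion is therefore at least $\Pr[Y_1<s\mid X_1\ge s]$ for some $s\ge0$ with $1+s=\Omega(\sqrt{\log i})$. Given $X_1\ge s$, the event that $X_1\le s+\sqrt\epsilon$ and $X_1'<-1$ forces $Y_1<s$. The Gaussian hazard rate on $[s,\infty)$ is at least $(1+s)/3$, so this event has conditional probability $\Omega(\min\{1,(1+s)\sqrt\epsilon\})$. Thus $\phi_i=\Omega(\sqrt{\epsilon\log i})$, and
\[
\phi_j\phi_l=\Omega\big(\sqrt{\log j\,\log l}\big)\lambda_k,\qquad
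\phi_j\sqrt{\lambda_l}=\Omega\big(\sqrt{\log j}\big)\lambda_k .
\]
This completes the proof of Theorem~\ref{t:main}. With $l=k$, the same graph has $\Psi_k\ge\phi_k^2/2=\Omega(\lambda_k\log k)$. So the factor $\log k$ is necessary in Theorem~\ref{t:vertex} and, by Lemma~\ref{l:vertex}, in Theorem~\ref{t:functions}.

\end{document}
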